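# A short proof that all longest unbordered factors can be found in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mieno recently showed that all occurrences of the longest unbordered factors of a string over a polynomial integer alphabet can be computed in linear time. We give a much shorter proof. It rests on one new lemma: extend a longest unbordered factor periodically to the left and to the right; then the shorter extension, provided it is shorter than the factor, does not occur again further out. The lemma follows from one choice of a lexicographically largest suffix. No earlier result on unbordered words is used.

## 1. Introduction

A *border* of a word is a nonempty proper prefix that is also a suffix. A nonempty word without a border is *unbordered*. We prove the following theorem, on a word RAM with words of $\Omega(\log n)$ bits.

**Theorem (Mieno [10]).** *Given a string $T$ of length $n\ge 1$ over an integer alphabet of size $n^{O(1)}$, all occurrences of longest unbordered factors of $T$ can be computed deterministically in $O(n)$ worst-case time.*

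**Previous work.** Gawrychowski, Kucherov, Sach and Starikovskaya [5] found a longest unbordered factor in $O(n^{3/2})$ time. Kociumaka, Kundu, Mohamed and Pissis [8] found the longest one starting at each position in $O(n\log n)$ time with high probability. That bound becomes deterministic with the data structure of [9]. Mieno [10] obtained the linear bound, and his is the only previous proof that we know of.

Mieno's algorithm is a simple scan, run on $T$ and on its reversal. The difficulty is to show that the two scans miss nothing. His key lemma treats a longest unbordered factor that occurs only once, and shows that at least one of its two periodic extensions does not recur further out. Its proof uses:

- Duval's decomposition of a word into unbordered prefixes [3];
- two lemmas from the work of Harju and Nowotka on Duval's conjecture [6];
- an analysis of squares in the word obtained by cutting the factor out of its context;
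- a case analysis of maximal pairs of mutually nonintersecting words.

Factors that occur more than once need a separate periodicity theorem of Duval [3].

**What is new.** Lemma 1 below replaces all of these ingredients. It is sharper than the key lemma of [10]: it says *which* extension does not recur, namely the shorter one, and it does not assume a unique occurrence. Knowing the side is what shortens the proof, because we only have to refute one recurrence, where [10] refutes two simultaneous ones.

**What is borrowed.** The algorithm is essentially Mieno's, which builds on [8]. We mirror it, move its copying rule to a final pass, and analyse it more briefly. As in [10], the preprocessing uses suffix sorting and the enumeration of runs. These are the only outside results we need. Extremal suffixes are a classical tool for periods and borders [2, 7], and ordering the alphabet according to a mismatch is familiar from [1].

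**Notation.** Write $T[s..e)=T[s]\cdots T[e-1]$, so $T=T[0..n)$. A word equal to $T[s..e)$ *starts at* position $s$ and *ends at* position $e$. The empty word starts and ends at every position $0,\dots,n$. A word *first ends at* $e$ if $e$ is the least position at which it ends.

A position $c$ is *square-free* if no nonempty word both ends at $c$ and starts at $c$, that is, no square $UU$ is centered at $c$. An integer $p\ge1$ is a *period* of $T[s..e)$ if $T[t]=T[t+p]$ for $s\le t<e-p$. A word has a border exactly when it has a period smaller than its length.

## 2. The shorter extension does not recur

For a factor $T[i..j)$, let

- $h$ be the length of the longest word that ends at both $i$ and $j$;
- $k$ be the length of the longest word that starts at both $i$ and $j$.

Thus the period $j-i$ extends exactly $h$ letters to the left of the factor and $k$ letters to its right. Reversing $T$ exchanges $h$ and $k$.

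**Lemma 1.** *Let $X=T[i..j)$ be a longest unbordered factor of $T$, and suppose that $h\le k$ and $h<|X|$. Then the word $Z=T[i-h..i)=T[j-h..j)$ first ends at $i$, and $i$ is square-free.*

*Proof.* Put $m=|X|$, $b=i-h$ and $Y=T[i..i+h)$. Since $h\le k$, the word $ZY$ starts both at $b$ and at $b+m=j-h$. Since $Z$ is a proper suffix of the unbordered word $X$,

$$\text{no nonempty suffix of } Z \text{ starts at } i. \tag{1}$$

Let $a$ be the last position before $b$ at which $Z$ starts, or $a=0$ if there is none. Let $I=\{a,\dots,b-1\}$. In the picture, the copies of $Y$ and $Z$ inside $X$ may overlap.

```
a         b     i                j-h    j
|--- I ---|- Z -|- Y -| ......... |- Z -|- Y -|
                |---------- X ----------|
```

**Step 1.** *For every $s\in I$ and $j\le e\le n$, some nonempty suffix of $T[j-h..e)$ starts at $s$.*

The factor $T[s..e)$ properly contains $X$, so it has a border $T[s..e-p)=T[s+p..e)$, and $p$ is a period of $T[s..e)$. If $p<m$, then $X$ has a border. If $p=m$, then $T[b-1]=T[j-h-1]$, contrary to the definition of $h$. So $p>m$.

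If $s+p<j-h$, then $T[s+p..e)$ contains the occurrence of $Z$ at $j-h$, so $Z$ also starts at $j-h-p$. This position lies strictly between $s$ and $b$, contrary to the choice of $a$. Hence $s+p\ge j-h$, and the border is the required suffix.

**Step 2.** *$Y$ starts at no position of $I$.*

Let $s\in I$. By Step 1 with $e=j$, a nonempty suffix of $Z$ starts at $s$. If $Y$ also started at $s$, this suffix would be a prefix of $Y$, because $|Y|=|Z|$. It would then start at $i$, contrary to (1).

**Step 3.** *$Z$ first ends at $i$.*

Suppose not, so that $Z$ starts at $a<b$. Let $P$ be the longest prefix of $ZY$ that starts at $a$; then $|P|\ge h$. As $P$ starts at both $a$ and $b$, the word $W=T[a..b+|P|)$ has period $b-a$. Shifting left by multiples of this period shows that

$$\text{every factor of } W \text{ starts at some position of } I. \tag{2}$$

By Step 2, $Y$ is therefore not a factor of $W$, so $P\ne ZY$. Thus there are distinct letters $x,y$ such that $Px$ is a prefix of $W$ and $Py$ is a prefix of $ZY$.

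Order the alphabet so that $y<x$, and choose $s\in I$ with $T[s..n)$ lexicographically largest. We have $Py=T[j-h..e)$ for some $e>j$. So by Step 1, a word $Qy$ starts at $s$, where $Q$ is a possibly empty suffix of $P$. But $Qx$ is a factor of $W$, so by (2) it also starts at a position of $I$. This contradicts the choice of $s$.

**Step 4.** *$i$ is square-free.*

By Step 3, $I=\{0,\dots,b-1\}$. Suppose that a nonempty word $U$ both ends and starts at $i$. By (1), $|U|>h$. Hence $Y$ is a prefix of $U$ and starts at $i-|U|\in I$, contrary to Step 2. ∎

The proof includes the case $h=0$, in which Step 1 with $e=j$ already shows that $I$ is empty.

## 3. The scan

For $1\le j\le n$, let $F_j$ be the longest word, possibly empty, that ends at $j$ and also at some earlier position. Let $\ell_j=|F_j|$, and let $r_j<j$ be the position at which $F_j$ first ends. Set $S[0]=0$ and, for $j=1,\dots,n$,

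$$
S[j]=\begin{cases}
S[r_j] & \text{if } S[r_j]<r_j-\ell_j,\\
r_j & \text{otherwise, if } r_j \text{ is square-free},\\
j & \text{otherwise.}
\end{cases}
$$

**Lemma 2.**

(a) *If $S[j]<j$, then $T[S[j]..j)$ is unbordered.*

(b) *Suppose that $T[i..j)$ is unbordered, that $i$ is square-free, and that some word $Z$ ends at $j$ and first ends at $i$. Then $S[j]\le i$.*

*Proof.* We use induction on $j$. Both claims are vacuous for $j=0$. For $j\geq 1$, write $F,\ell,r$ for $F_j,\ell_j,r_j$.

Every word that ends at $j$ and also earlier is a suffix of $F$. So is every word that ends at $r$ and also earlier: otherwise it would have $F$ as a suffix, and $F$ would end before $r$. In particular, every border of a factor ending at $j$ or at $r$ is a suffix of $F$. This gives three facts.

(i) If $s<r-\ell$, then $T[s..j)$ and $T[s..r)$ have the same borders, namely the nonempty suffixes of $F$ that start at $s$.

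(ii) If $r-\ell\le s<r$, then $T[s..r)$ is a suffix of $F$, and hence a border of $T[s..j)$.

(iii) If $r$ is square-free, then $T[r..j)$ is unbordered, since a border would both start and end at $r$.

Claim (a) follows from (i), (iii) and the induction hypothesis.

For (b), the word $Z$ ends at $j$ and at $i<j$, so it is a suffix of $F$. Hence it ends at $r$, and $i\le r$. If $i=r$, then $S[j]\le r$ by the definition of $S$. If $i<r$, then (ii) gives $i<r-\ell$, and (i) shows that $T[i..r)$ is unbordered. By induction, with the same $Z$, we get $S[r]\le i<r-\ell$. So $S[j]=S[r]\le i$. ∎

## 4. Proof of the theorem

### Algorithm

1. Compute $S$, and call the nonempty intervals $[S[j]..j)$ *candidates*. Do the same for the reversal $T^R$, and map each of its candidates $[s..e)$ to the candidate $[n-e..n-s)$ of $T$.
2. Let $m$ be the greatest length of a candidate. Mark the end of every candidate of length $m$.
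3. For $j=1,\dots,n$ in this order, mark $j$ if $\ell_j\ge m$ and $r_j$ is marked. Here $\ell_j$ and $r_j$ refer to $T$.
4. Output $[j-m..j)$ for every marked $j$.

### Correctness

By Lemma 2(a), every candidate is an occurrence of an unbordered word.

Let $X$ be any longest unbordered factor, and let $T[i..j)$ be its leftmost occurrence. Then $h<|X|$, since otherwise $X$ would end at $i$.

- If $h\le k$, Lemmas 1 and 2(b) give $S[j]\le i$. No candidate is longer than $X$, so $S[j]=i$.
- If $k<h$, then also $k<|X|$, and the same two lemmas apply to the mirrored occurrence in $T^R$.

In both cases $[i..j)$ is a candidate. Hence $m=|X|$, and line 2 marks $j$.

If $X$ also ends at some $j'>j$, then $X$ is a suffix of $F_{j'}$. So $\ell_{j'}\ge m$, and $X$ ends at $r_{j'}<j'$. By induction on $j'$, line 3 marks $j'$. Thus every occurrence of $X$ is output.

Conversely, whenever $\ell_j\ge m$, the same word of length $m$ ends at $j$ and at $r_j$. So line 3 marks only ends of unbordered factors of length $m$.

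### Running time

The algorithm takes $O(n)$ time once we know $\ell_j$, $r_j$ and the square-free positions, for $T$ and for $T^R$. These are computed in the standard way, as in [8, 10]. First rename the letters to integers in $\{1,\dots,n\}$ by radix sort.

*The values $\ell_j$ and $r_j$.* The suffix tree of a string over this alphabet can be built in $O(n)$ time [4]. Build it for $T^R$ followed by an end marker. Its leaves correspond to the prefixes $T[0..j)$ for $0\le j\le n$, and we number them by $j$. The leaves below an internal node spelling $V^R$ are then the positions at which $V$ ends.

Label each node with the least leaf number in its subtree. For $j\ge1$, the lowest ancestor of leaf $j$ with label less than $j$ spells $F_j^R$. So it has string depth $\ell_j$ and label $r_j$. Walking up to it from leaf $j$ passes only through nodes labelled $j$, so all these walks together take $O(n)$ time.

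*The square-free positions.* A *run* is a factor $T[s..e)$ with least period $p\le(e-s)/2$ that cannot be extended on either side with period $p$. There are fewer than $n$ runs, and they can be listed with their periods in $O(n)$ time [1].

In a run, every position $c$ with $s+p\le c\le e-p$ is the center of a square. Conversely, a square $UU$ has least period $p\le|U|$ and extends to a run with that period, so its center lies in such an interval. The square-free positions are therefore those outside a union of fewer than $n$ known intervals. One left-to-right sweep, counting the intervals that contain the current position, finds them in $O(n)$ time.

This proves the theorem. ∎

**Remark.** Any algorithm for the theorem also computes square-free positions, so that subproblem cannot be avoided. Take a word $w$, a new letter $\#$, and $T=w\#w$. Then $T$ has period $|w|+1$ and $w\#$ is unbordered, so the longest unbordered factors have length $|w|+1$. For $0\le c\le|w|$, the factor of that length starting at $c$ is $w[c..|w|)\,\#\,w[0..c)$. It is unbordered exactly when $c$ is square-free in $w$.

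## References

1. H. Bannai, T. I, S. Inenaga, Y. Nakashima, M. Takeda, K. Tsuruta. The "runs" theorem. *SIAM J. Comput.* 46(5), 2017. arXiv:1406.0263.
2. M. Crochemore, D. Perrin. Two-way string-matching. *J. ACM* 38(3), 1991.
3. J.-P. Duval. Relationship between the period of a finite word and the length of its unbordered segments. *Discrete Math.* 40, 1982.
4. M. Farach. Optimal suffix tree construction with large alphabets. *FOCS*, 1997.
5. P. Gawrychowski, G. Kucherov, B. Sach, T. Starikovskaya. Computing the longest unbordered substring. *SPIRE*, 2015.
6. T. Harju, D. Nowotka. Periodicity and unbordered words: a proof of the extended Duval conjecture. *J. ACM* 54(4), 2007.
7. Š. Holub. A proof of the extended Duval's conjecture. *Theoret. Comput. Sci.* 339, 2005.
8. T. Kociumaka, R. Kundu, M. Mohamed, S. P. Pissis. Longest unbordered factor in quasilinear time. *ISAAC*, 2018. arXiv:1805.09924.
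9. T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. Internal pattern matching queries in a text and applications. *SIAM J. Comput.* 53(5), 2024.
10. T. Mieno. Longest unbordered factors in linear time. arXiv:2611.12146, 2026.
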